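\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}
\def\w{\omega}

\begin{document}

\title[Minimality of systems induced by polynomial maps]{Minimality of systems induced by polynomial maps and combinatorial consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a nilpotent group, $\Gamma$ any group, and $p_1,\ldots,p_d:\Gamma\to G$ polynomial maps with $p_i(e)=e$. We prove that for every piecewise syndetic $S\subseteq G$ the set
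$$\{(g,n)\in G\times\Gamma:\ p_1(n)g,\ldots,p_d(n)g\in S\}$$
is piecewise syndetic. Huang, Shao and Ye proved this for $G=\Gamma=\Z$ and asked about $\Z^k$ and nilpotent groups. For $G=\Z$ and $\Gamma=\Z^l$, and also over $\N$, we prove the same statement for central sets, which settles the last open case of a question of Bergelson and Hindman.

We also show that in every minimal metric system a residual set of points is piecewise syndetically recurrent along all finite families of integral polynomials vanishing at zero. This disproves two conjectures of Huang, Shao and Ye.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All groups are discrete, $e$ denotes the identity element, and $\N=\{1,2,\ldots\}$. For a map $p:\Gamma\to G$ between groups and $k\in\Gamma$, put
$$p^k(n)=p(kn),\qquad (D_kp)(n)=p(n)^{-1}p(kn).$$
Following Leibman \cite{L02}, we call $p$ \emph{polynomial of degree at most $j$} if $D_{k_0}\cdots D_{k_j}p\equiv e$ for all $k_0,\ldots,k_j\in\Gamma$. The polynomial maps $\Z^l\to\Z$ are the \emph{integral polynomials}, that is, the rational polynomials with integer values on $\Z^l$. If $G$ is nilpotent, $a_j\in G$, and the $q_j$ are integral polynomials, then $n\mapsto a_1^{q_1(n)}\cdots a_s^{q_s(n)}$ is a polynomial map.

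\subsection{Combinatorial motivation}

A subset $S$ of a group $G$ is \emph{thick} if for each finite $E\subseteq G$ there is $g$ with $Eg\subseteq S$. It is \emph{syndetic} if $F^{-1}S=G$ for some finite $F$, and \emph{piecewise syndetic} if $F^{-1}S$ is thick for some finite $F$. A subset of a semigroup is \emph{central} if it is a member of a minimal idempotent ultrafilter.

Furstenberg and Glasner \cite{FG} showed that the pairs $(m,n)$ for which $m,m+n,\ldots,m+dn$ lie in a given piecewise syndetic subset of $\Z$ form a piecewise syndetic subset of $\Z^2$. Bergelson and Hindman \cite{BH} proved the same for a list of other notions of largeness, including central sets. They asked which notions on the list survive when arithmetic progressions are replaced by polynomial ones \cite[Question 4.7]{BH}. The first answer was the following.

\medskip
\noindent{\bf Theorem} (Huang--Shao--Ye \cite[Theorem A]{HSY}).
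\emph{For integral polynomials $p_1,\ldots,p_d$ in one variable vanishing at $0$ and piecewise syndetic $S\subseteq\Z$, the set $\{(m,n):m+p_i(n)\in S,\ 1\le i\le d\}$ is piecewise syndetic in $\Z^2$.}
\medskip

The proof depends on a saturation theorem for a single homeomorphism \cite{GHSWY,Qiu}. Its authors raised the next question, expecting that a saturation theorem for commuting homeomorphisms would be needed.

\begin{ques}[{\cite[Section 9]{HSY}}]\label{q1}
Does the theorem hold for piecewise syndetic subsets of $\Z^k$, or of a nilpotent group?
\end{ques}

In nilpotent groups the existence of the configurations is known \cite{L94,BL03,JR}. \'Alvarez \cite{Al} recently obtained a saturation theorem for commuting transformations, under transitivity assumptions and restrictions on the degrees.

As for the rest of the Bergelson--Hindman list, Wu \cite{Wu1,Wu2} gave positive answers for thick and thickly syndetic sets, and negative answers for central$^*$, IP$^*$, IP$_n^*$, IP$_{<\omega}^*$ and $\Delta^*$ sets. One case was left open in \cite{Wu2}.

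\begin{ques}\label{q2}
Let $S$ be central in $\N$, and let $p_1,\ldots,p_d$ be integral polynomials vanishing at $0$. Is $\{(m,n)\in\N^2:m+p_i(n)\in S,\ 1\le i\le d\}$ central in $\N^2$?
\end{ques}

\subsection{Dynamical motivation}

Let $T$ be a minimal homeomorphism of a compact metric space $X$, and let $p_1,\ldots,p_d$ be integral polynomials vanishing at $0$. By \cite[Theorem D]{HSY}, each non-empty open set $U$ contains a point $x$ for which
\begin{equation}\label{ret}
\{n\in\Z:\ T^{p_1(n)}x\in U,\ldots,T^{p_d(n)}x\in U\}
\end{equation}
is piecewise syndetic.

\begin{ques}\label{q3}
Is there a point $x$ such that \eqref{ret} is piecewise syndetic for every neighbourhood $U$ of $x$?
\end{ques}

The answer is yes if the system is weakly mixing, if it is distal, or if all the degrees are at least $2$ \cite[Theorem C]{HSY}. See \cite[Theorem 1.4]{HSY19} for a related result on nilpotent actions under weak mixing assumptions. It is conjectured in \cite{HSY22,HSY} that the answer is no in general, already for $p_i(n)=in$. The same papers conjecture that some minimal PI system has no \emph{multiply minimal} point, that is, no $x$ such that $(x,\ldots,x)$ is a minimal point of $T\times T^2\times\cdots\times T^d$. In the opposite direction, Lin and Ouyang \cite{LO} constructed a non-distal minimal PI system in which every point is multiply minimal.

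\subsection{Main results of the paper}

All three questions have positive answers.

\begin{mainthm}\label{A}
Let $G$ be a nilpotent group, $\Gamma$ a group, and $p_1,\ldots,p_d:\Gamma\to G$ polynomial maps with $p_i(e)=e$. If $S$ is piecewise syndetic in $G$, then
$$\{(g,n)\in G\times\Gamma:\ p_1(n)g,\ldots,p_d(n)g\in S\}$$
is piecewise syndetic in $G\times\Gamma$.
\end{mainthm}

Neither group has to be finitely generated or countable. The statement is false for metabelian $G$ (Example \ref{meta}).

\begin{mainthm}\label{B}
Let $p_1,\ldots,p_d$ be integral polynomials in $l$ variables with $p_i(0)=0$. If $S$ is central in $\Z$, then
$$\{(m,n)\in\Z\times\Z^l:\ m+p_1(n),\ldots,m+p_d(n)\in S\}$$
is central in $\Z^{1+l}$. The same holds with $\N$ in place of $\Z$.
\end{mainthm}

We do not prove Theorem \ref{B} for general nilpotent groups. There we obtain its analogue for quasi-central sets (Corollary \ref{quasi}). The next theorem answers Question \ref{q3}.

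\begin{mainthm}\label{C}
Let a nilpotent group $G$ act minimally on a compact metric space $X$. Let $\Gamma$ be a countable group and $p_1,\ldots,p_d:\Gamma\to G$ polynomial maps with $p_i(e)=e$. Then there is a dense $G_\delta$ set $X_0\subseteq X$ such that
$$\{n\in\Gamma:\ p_1(n)x\in U,\ldots,p_d(n)x\in U\}$$
is piecewise syndetic for every $x\in X_0$ and every neighbourhood $U$ of $x$.
\end{mainthm}

For $G=\Gamma=\Z$ there are only countably many finite families of polynomials, so one set $X_0$ serves for all of them. Theorems \ref{A} and \ref{B} come from the following two dynamical results. The first answers the dynamical form of Question \ref{q1}, also posed in \cite[Section 9]{HSY}.

\begin{mainthm}\label{D}
Let a nilpotent group $G$ act minimally on a compact Hausdorff space $X$, and let $p_1,\ldots,p_d$ be polynomial maps from a group $\Gamma$ to $G$. For every $x\in X$ and all open sets $U_1,\ldots,U_d\subseteq X$, the set
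$$\{(g,n)\in G\times\Gamma:\ p_1(n)gx\in U_1,\ldots,p_d(n)gx\in U_d\}$$
is empty or piecewise syndetic. In particular, it is piecewise syndetic if $p_i(e)=e$ and $x\in U_i$ for all $i$.
\end{mainthm}

\begin{mainthm}\label{E}
Let $(X,T)$ be a minimal metric system, $x\in X$, and $p_1,\ldots,p_d$ integral polynomials in $l$ variables with $p_i(0)=0$. Then there is a minimal idempotent $w\in\beta(\Z^{1+l})$ such that
$$\lim_{(m,n)\to w}T^{m+p_i(n)}x=x,\qquad 1\le i\le d.$$
\end{mainthm}

Theorem \ref{C} also disproves the conjecture about PI systems.

\begin{maincor}\label{F}
In a minimal metric PI system $(X,T)$ there is a residual set of points $x$ such that $(x,\ldots,x)$ is a minimal point of $T\times T^2\times\cdots\times T^d$ for every $d$.
\end{maincor}

\subsection{The main ideas of the proofs}

We start from the idea of Huang, Shao and Ye \cite{HSY}: record a polynomial orbit as one point of a product space, and show that its orbit closure has dense minimal points. They use one coordinate for each translate of $p_1,\ldots,p_d$. We use one coordinate for \emph{every} polynomial map. The resulting system $Y$ carries an action of a group $H$ that is larger than $G\times\Gamma$. For $G=\Gamma=\Z$, the new elements correspond to the shears $(m,n)\mapsto(m+q(n),n)$.

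The main step is that $H$ acts minimally on $Y$, although $G\times\Gamma$ need not. This is a polynomial counterpart of Glasner's minimality theorem for arithmetic progressions \cite[Theorem 5.1]{G94}. It is proved one coordinate at a time, by an argument with idempotents in the spirit of \cite{BFHK,G94}. That argument plays the part of the inductive step in \cite{BL96}, and the normalizer condition takes the place of PET induction.

Density of minimal points passes to normal subgroups (compare \cite[Lemma 2.2]{HSY}), and $H$ is reached from $G\times\Gamma$ by taking successive normalizers. This gives Theorems \ref{D} and \ref{A}. For Theorem \ref{C} we add a Baire category argument to a pigeonhole step like the one in the proof of \cite[Theorem B]{HSY22}. These three proofs use neither a saturation theorem nor any form of van der Waerden's theorem.

Theorem \ref{E} needs more, because the minimal point must also be proximal to the starting point. Here we do use Qiu's saturation theorem. As in \cite[Section 7]{HSY}, we alter coordinates within the fibres over the pro-nilfactor. The alterations there are periodic. Ours follow a Toeplitz pattern with holes, a classical device (see \cite{Wil}). This produces a minimal set in which finitely many coordinates can be corrected while the others stay fixed, and such a correction preserves proximality.

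\subsection{Organization of the paper}

Section \ref{S2} collects background. Section \ref{S3} defines the induced system. Theorems \ref{C} and \ref{D} and Corollary \ref{F} are proved in Section \ref{S4}, and Theorem \ref{E} in Section \ref{S5}. Section \ref{S6} derives Theorems \ref{A} and \ref{B}, and Section \ref{S7} lists what remains open.

\section{Preliminaries}\label{S2}

\subsection{Systems and return times}

Let $A$ be a group. An \emph{$A$-system} is a non-empty compact Hausdorff space $Y$ with a left action of $A$ by homeomorphisms. Put $N_A(y,V)=\{a\in A:ay\in V\}$. A point is \emph{minimal} if its orbit closure is a minimal set. Equivalently, $N_A(y,V)$ is syndetic for every neighbourhood $V$ of $y$. The next lemma is standard.

\begin{lem}\label{ps}
Let $Y$ be an $A$-system, $y\in Y$ and $V\subseteq Y$.
\begin{enumerate}
\item If $V$ is open and contains a minimal point of $\overline{Ay}$, then $N_A(y,V)$ is piecewise syndetic.
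\item If $V$ is closed and $N_A(y,V)$ is piecewise syndetic, then $V$ contains a minimal point of $\overline{Ay}$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $F^{-1}N_A(y,V)=N_A(y,F^{-1}V)$ for $F\subseteq A$.

(1) Let $Z\subseteq\overline{Ay}$ be a minimal set meeting $V$. Then $Z\subseteq F^{-1}V$ for some finite $F$. For finite $E\subseteq A$, the open set $\{y':Ey'\subseteq F^{-1}V\}$ contains $Z$, so it contains a point $ay$. Thus $Ea\subseteq F^{-1}N_A(y,V)$.

(2) Choose a finite $F$ such that $N_A(y,F^{-1}V)$ is thick. For finite $E$, the closed sets $\{y'\in\overline{Ay}:Ey'\subseteq F^{-1}V\}$ are non-empty. Their intersection is a non-empty closed invariant subset of $F^{-1}V$. Any minimal set inside it meets $V$.
\end{proof}

\subsection{Some facts about $\beta A$}

We refer to \cite{HS} for the following. The Stone--\v{C}ech compactification $\beta A$ is a semigroup under $rs=\lim_{a\to r}\lim_{b\to s}ab$, and $r\mapsto rs$ is continuous. We write this operation multiplicatively even for $A=\Z^k$. Homomorphisms of groups extend to continuous homomorphisms of their compactifications.

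The semigroup $\beta A$ acts on each $A$-system by $ry=\lim_{a\to r}ay$. The map $r\mapsto ry$ is continuous with image $\overline{Ay}$, and continuous equivariant maps commute with this action. Moreover:

\begin{enumerate}
\item[($\beta$1)] Every non-empty closed subsemigroup contains an idempotent. Every left ideal contains a minimal left ideal. The minimal left ideals are the minimal subsets of the $A$-system $\beta A$.
\item[($\beta$2)] If $u$ is an idempotent in a minimal left ideal $M$, then $M=(\beta A)u$, $ru=r$ for all $r\in M$, and $uM$ is a group with identity $u$. Such idempotents are called \emph{minimal}. An idempotent $u$ is minimal if and only if the only idempotent $v$ with $v=uv=vu$ is $u$. This criterion also holds when $A$ is a semigroup.
\item[($\beta$3)] If $u$ is a minimal idempotent, then $uy$ is a minimal point for every $y$. If $y$ is a minimal point, then each minimal left ideal contains an idempotent fixing $y$.
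\item[($\beta$4)] Let $K(\beta A)$ be the union of the minimal left ideals. Its closure is a left ideal. A subset of $A$ is piecewise syndetic if and only if it is a member of some element of $K(\beta A)$, or equivalently of $\overline{K(\beta A)}$.
\end{enumerate}

For an idempotent $v$, the points $y$ and $vy$ are proximal. So idempotents act trivially on distal systems. A proximal pair that is a minimal point of $Y\times Y$ lies on the diagonal.

\subsection{Polynomial maps}

From now on $G$ is a nilpotent group and $\Gamma$ is a group. Let $\P$ be the set of all polynomial maps $\Gamma\to G$, and let $\P_0=\{p\in\P:p(e)=e\}$. We identify $G$ with the set of constant maps.

\begin{thm}[Leibman {\cite[Section 3]{L02}}]
The set $\P$ is a group under pointwise multiplication.
\end{thm}

Leibman translates on the right, so we are applying his theorem to the opposite group of $\Gamma$. For abelian $G$ the theorem is immediate. Since $p^k=p\,D_kp$, the map $p\mapsto p^k$ is an automorphism of $\P$. Also $(p^k)^{k'}=p^{kk'}$.

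\section{The system induced by all polynomial maps}\label{S3}

\subsection{The definition of $Y$}

Let $H=\Gamma\ltimes\P$. We write its elements as $\sigma_k\rho_q$ with $k\in\Gamma$ and $q\in\P$, where
\begin{equation}\label{rel}
\sigma_k\sigma_{k'}=\sigma_{kk'},\qquad \rho_q\rho_{q'}=\rho_{qq'},\qquad \rho_q\sigma_k=\sigma_k\rho_{q^k}.
\end{equation}
The group $H$ acts on the set $\P$ from the right by $p\cdot\sigma_k\rho_q=p^kq$. We identify $A=G\times\Gamma$ with a subgroup of $H$ through $(g,n)\mapsto\sigma_n\rho_g$.

Let $X$ be a $G$-system. Then $X^\P$ is an $H$-system under
$$(hy)(p)=y(p\cdot h).$$
For $x\in X$ define $\w_x\in X^\P$ by $\w_x(p)=p(e)x$. The map $x\mapsto\w_x$ is continuous, and $(\sigma_n\rho_q\w_x)(p)=p(n)q(e)x$. Hence
\begin{equation}\label{orbit}
\big((g,n)\w_x\big)(p)=p(n)gx,\qquad (g,n)\w_x=\sigma_n\w_{gx},\qquad H\w_x=A\w_x.
\end{equation}

When $X$ is minimal, put
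$$Y=\overline{A\w_x}\subseteq X^\P.$$
By \eqref{orbit}, $Y$ is $H$-invariant and does not depend on $x$. Every $y\in Y$ satisfies
\begin{equation}\label{const}
y(gp)=g\,y(p)\qquad(g\in G,\ p\in\P).
\end{equation}
For $G=\Gamma=\Z$, restriction to the translates of $p_1,\ldots,p_d$ maps $(Y,A)$ onto the system $N_\infty(X,\{p_1,\ldots,p_d\})$ of \cite{HSY}.

\subsection{Admissible subgroups}

Call a subgroup $Q$ of $\P$ \emph{admissible} if $G\subseteq Q$ and $q^k\in Q$ for all $q\in Q$ and $k\in\Gamma$. Then
$$H_Q=\{\sigma_k\rho_q:k\in\Gamma,\ q\in Q\}$$
is a subgroup of $H$, and $Q$ is an $H_Q$-invariant subset of $\P$. We have $H_G=A$ and $H_\P=H$. Put
$$Q^+=\{p\in\P:\ \rho_p\text{ normalizes }H_Q\}.$$
This subgroup contains $Q$. It is admissible because $\rho_{p^k}=\sigma_k^{-1}\rho_p\sigma_k$. By definition, $H_Q$ is normal in $H_{Q^+}$.

\begin{lem}\label{ind}
Suppose that a family $\mathcal C$ of admissible subgroups contains $G$, contains $Q^+$ whenever it contains $Q$, and is closed under unions of non-empty chains. Then $\P\in\mathcal C$.
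\end{lem}

\begin{proof}
By Zorn's lemma $\mathcal C$ has a maximal element $Q$, and then $Q^+=Q$. Suppose that $Q\ne\P$. Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. Take the largest $i$ such that some $p\in\P\setminus Q$ has all its values in $G_i$, and choose such a $p$ of least degree.

The map $p$ is not constant. So each $D_kp$ has smaller degree and has values in $G_i$, which gives $D_kp\in Q$. For $q\in Q$, the commutators of $q$ with $p^{\pm1}$ have values in $G_{i+1}$ and therefore lie in $Q$. Thus $p$ normalizes $Q$. By \eqref{rel},
$$\rho_p^{-1}\sigma_k\rho_p=\sigma_k\rho_{(D_kp)^{-1}}\in H_Q,\qquad
\rho_p\sigma_k\rho_p^{-1}=\sigma_k\rho_{p(D_kp)p^{-1}}\in H_Q.$$
Hence $p\in Q^+=Q$, a contradiction.
\end{proof}

\section{The proofs of Theorems C and D}\label{S4}

In this section $X$ is a minimal $G$-system.

\subsection{Minimality under the larger group}

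\begin{thm}\label{min}
The system $(Y,H)$ is minimal.
\end{thm}

\begin{proof}
Let $Z\subseteq Y$ be non-empty, closed and $H$-invariant. Call $E\subseteq\P$ \emph{full} if $Z$ and $Y$ have the same image under the restriction map $X^\P\to X^E$. We must show that $\P$ is full.

The empty set is full, and so is every subset of a full set. The union of a chain of full sets is full, by compactness of $Z$. If $E$ is full and $h\in H$, then $E\cdot h$ is full, since both $Y$ and $Z$ are $H$-invariant.

\medskip
\noindent{\bf Step 1.} \emph{If $E$ is full and $A$-invariant, then $E\cup G$ is full.}
\medskip

Fix $x\in X$, write $\w=\w_x$, and choose a minimal idempotent $u\in\beta G$ with $ux=x$. Regard $\beta G$ as a subsemigroup of $\beta A$. Then $u\w=\w$ by \eqref{orbit}. Let $\kappa:\beta A\to\beta G$ be the homomorphism extending the projection $A\to G$. It satisfies $\kappa(u)=u$ and $(r\w)(e)=\kappa(r)x$. Consider the closed set
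$$\Sigma=\{r\in(\beta A)u:\ r\w\in Z,\ (r\w)|_E=\w|_E\}.$$

Since $E$ is full, some point of $Z$ agrees with $\w$ on $E$. That point has the form $r\w=ru\w$ with $r\in\beta A$, so $\Sigma\ne\emptyset$. Since $E$ is $A$-invariant, $X^E$ is an $A$-system and restriction to $E$ is equivariant. So for $r,r'\in\Sigma$ we have $rr'\w\in rZ\subseteq Z$ and
$$(rr'\w)|_E=r\big((r'\w)|_E\big)=r(\w|_E)=\w|_E.$$
Thus $\Sigma$ is a semigroup, and it contains an idempotent $v$.

Now $\kappa(v)$ is an idempotent in the minimal left ideal $(\beta G)u$, so $u\kappa(v)=u$ by ($\beta$2). The point $z=uv\w\in Z$ satisfies
$$z|_E=u(\w|_E)=\w|_E,\qquad z(e)=u\kappa(v)x=x=\w(e).$$
By \eqref{const}, $z$ agrees with $\w$ on the $A$-invariant set $E\cup G$. The image of $Z$ in $X^{E\cup G}$ is therefore a closed $A$-invariant set containing the image of $\w$. As $A\w$ is dense in $Y$, the set $E\cup G$ is full.

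\medskip
\noindent{\bf Step 2.} \emph{The set $\P$ is full.}
\medskip

Let $\mathcal C$ consist of the admissible $Q$ such that $E\cup Q$ is full for every full $H_Q$-invariant set $E$. Step 1 says that $G\in\mathcal C$.

Let $Q$ be the union of a chain $(Q_\alpha)$ in $\mathcal C$, and let $E$ be full and $H_Q$-invariant. The sets $E\cup Q_\alpha$ form a chain of full sets, so $E\cup Q$ is full. Hence $Q\in\mathcal C$.

Next let $Q\in\mathcal C$, and let $E$ be full and $H_{Q^+}$-invariant. Denote by $\mathcal E$ the family of full $H_Q$-invariant sets. By Zorn's lemma, $E$ lies in a maximal element $E'$ of $\mathcal E$. Since $Q\in\mathcal C$, every maximal element of $\mathcal E$ contains $Q$, and in particular the constant map $e$.

Take $p\in Q^+$. As $\rho_p$ normalizes $H_Q$, right multiplication by $p^{-1}$ permutes $\mathcal E$ and preserves inclusion. So $E'p^{-1}$ is also maximal in $\mathcal E$. It follows that $e\in E'p^{-1}$, that is, $p\in E'$. Therefore $E\cup Q^+$ is a subset of the full set $E'$, and $Q^+\in\mathcal C$.

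Lemma \ref{ind} gives $\P\in\mathcal C$. Taking $E=\emptyset$ shows that $\P$ is full.
\end{proof}

\subsection{The proof of Theorem D}

\begin{thm}\label{dense}
The $A$-minimal points are dense in $Y$.
\end{thm}

\begin{proof}
Let $\mathcal C$ consist of the admissible $Q$ such that the $A$-minimal points are dense in every $H_Q$-minimal subset of $Y$. Clearly $G\in\mathcal C$.

Let $Q\in\mathcal C$, and let $Z$ be an $H_{Q^+}$-minimal set. Choose an $H_Q$-minimal set $Z_0\subseteq Z$. By normality, $hZ_0$ is $H_Q$-minimal for each $h\in H_{Q^+}$. The union of these sets is dense in $Z$. Hence $Q^+\in\mathcal C$.

Let $Q$ be the union of a chain $(Q_\alpha)$ in $\mathcal C$. Let $Z$ be $H_Q$-minimal, and let $V$ be a non-empty relatively open subset of $Z$. Then $Z=F^{-1}V$ for a finite $F\subseteq H_Q$, and $F\subseteq H_{Q_\alpha}$ for some $\alpha$. Every $H_{Q_\alpha}$-minimal subset of $Z$ thus meets $V$, so $V$ contains an $A$-minimal point. Hence $Q\in\mathcal C$.

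By Lemma \ref{ind} we have $\P\in\mathcal C$, and Theorem \ref{min} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By \eqref{orbit}, the set in question is $N_A(\w_x,V)$, where $V=\{y\in Y:y(p_i)\in U_i\text{ for all }i\}$. If it is non-empty, then so is the open set $V$. Now apply Theorem \ref{dense} and Lemma \ref{ps}(1).
\end{proof}

\subsection{The proof of Theorem C}

\begin{proof}[Proof of Theorem \ref{C}]
Adding a map to the family only shrinks the return sets, so we may assume $p_1\equiv e$. Write
$$N(x,U)=\{n\in\Gamma:p_i(n)x\in U\text{ for all }i\}.$$

\noindent{\bf Claim.} \emph{Every non-empty open $U\subseteq X$ contains a non-empty open set $O$ such that $N(x,U)$ is piecewise syndetic for all $x$ in a residual subset of $O$.}
\medskip

The open set $V=\{y\in Y:y(p_i)\in U\text{ for all }i\}$ contains $\w_x$ for $x\in U$. By Theorem \ref{dense} it meets an $A$-minimal set $Z$. By compactness there is a finite $L\subseteq G$ with $Z\subseteq L^{-1}\Gamma V$.

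Define $\theta:Y\to X$ by $\theta(y)=y(e)$. By \eqref{const} we have $\theta((g,n)y)=g\theta(y)$. So $\theta(Z)=X$, and the fibres of $\theta$ are $\Gamma$-invariant. For finite $F\subseteq\Gamma$ put
$$C_F=\{\theta(y):\ y\in Y,\ \Gamma y\subseteq F^{-1}V\}.$$
Since $p_1\equiv e$, we have $C_F\subseteq U$.

Given $x\in X$, choose a $\Gamma$-minimal subset $Z_x$ of $Z\cap\theta^{-1}(x)$. For some $g\in L$ the set $gZ_x$ meets $\Gamma V$. It is $\Gamma$-minimal, because $G$ commutes with $\Gamma$ in $A$. So $gZ_x\subseteq F^{-1}V$ for some finite $F\subseteq\Gamma$, and $gx\in C_F$. Thus the countably many sets $g^{-1}C_F$ with $g\in L$ cover $X$. By Baire's theorem, some $C_F$ is dense in a non-empty open set $O$. As $C_F\subseteq U$, we may take $O\subseteq U$.

For finite $E\subseteq\Gamma$, consider the open set
$$O_E=\{x\in O:\ E\sigma_n\w_x\subseteq F^{-1}V\text{ for some }n\in\Gamma\}.$$
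Let $O'\subseteq O$ be non-empty and open. Since $O'$ meets $C_F$, the open set
$$\{y\in Y:\ \theta(y)\in O',\ Ey\subseteq F^{-1}V\}$$
is non-empty. By \eqref{orbit} it contains a point $\sigma_n\w_x$, and then $x=\theta(\sigma_n\w_x)\in O'\cap O_E$. So $O_E$ is dense in $O$. There are countably many $E$. For $x\in\bigcap_EO_E$, the set $F^{-1}N_\Gamma(\w_x,V)=F^{-1}N(x,U)$ is thick. This proves the Claim.

\medskip
For open $U$, let $B_U$ be the set of $x\in U$ such that $N(x,U)$ is not piecewise syndetic. Apply the Claim to the non-empty open subsets of $U$. It shows that the open sets $O\subseteq U$ with $B_U\cap O$ meagre have dense union in $U$. Countably many of them have the same union, so $B_U$ is meagre. Let $X_0$ be a dense $G_\delta$ set disjoint from $B_U$ for every $U$ in a countable base of $X$.
\end{proof}

\subsection{The proof of Corollary F}

\begin{proof}[Proof of Corollary \ref{F}]
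Apply Theorem \ref{C} to $p_i(n)=in$, $1\le i\le d$, for every $d$, and let $x$ lie in all the resulting dense $G_\delta$ sets. Let $Z$ be the orbit closure of $(x,\ldots,x)$ under $T\times\cdots\times T^d$. By Lemma \ref{ps}(2), the point $(x,\ldots,x)$ is a limit of minimal points of $Z$, so these are dense in $Z$. By \cite[Theorem C]{HSY22}, if $(X,T)$ is a minimal PI system, then every transitive subsystem of $(X^d,T\times\cdots\times T^d)$ with dense minimal points is minimal. Hence $Z$ is minimal.
\end{proof}

\section{The proof of Theorem E}\label{S5}

\subsection{Notation}

In this section $G=\Z$, $\Gamma=\Z^l$ and $A=\Z^{1+l}$. So $\P$ is the countable group of integral polynomials in $l$ variables. Here $p^n$ is the translate $p(\,\cdot+n)$, and $p\cdot(m,n)=p^n+m$. Write $p\sim q$ if $p-q$ is constant.

Let $\phi_p:\beta A\to\beta\Z$ be the continuous extension of $(m,n)\mapsto m+p(n)$. Regard $\beta\Z$ as the subsemigroup $\beta(\Z\times\{0\})$ of $\beta A$. For $r\in\beta A$, $a\in A$ and $b\in\beta\Z$, the definitions give
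\begin{equation}\label{phi}
\phi_p(ar)=\phi_{p\cdot a}(r),\qquad \phi_p(br)=b\phi_p(r),\qquad \phi_p(rb)=\phi_p(r)b.
\end{equation}
The set
$$L^+=\{r\in\beta A:\ \Z\times[j,\infty)^l\in r\text{ for all }j\in\N\}$$
is a closed left ideal, and $L^+b\subseteq L^+$ for $b\in\beta\Z$.

Let $\Theta$ be the $l$-th power of the group of $2$-adic integers, on which $(m,n)\in A$ acts by adding $n$. Let $t:\beta A\to\Theta$ be the continuous homomorphism extending $(m,n)\mapsto n$.

Fix a minimal metric system $(X,T)$, a minimal idempotent $u\in\beta\Z$, and $x\in X$ with $ux=x$. By ($\beta$3), the following statement implies Theorem \ref{E}.

\begin{thm}\label{idem}
For every finite $\mathcal A\subseteq\P_0$ there is a minimal idempotent $w$ of $\beta A$ such that $w\in L^+$, $wu=w$, and $\phi_p(w)x=x$ for all $p\in\mathcal A$.
\end{thm}

\subsection{Some lemmas}

Let $\pi:X\to X_\infty$ be the factor map onto the maximal $\infty$-step pro-nilfactor. The system $X_\infty$ is an inverse limit of minimal nilsystems \cite[Theorem 3.6]{DDMSY}. We use two known results, in the form recorded in \cite[Theorems 5.2 and 3.2]{HSY}.

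\begin{thm}[Leibman {\cite[Subsection 2.11]{L05}}]\label{Leib}
Let $(X',T)$ be a nilsystem, $z\in X'$, and $f:\Z^k\to\Z$ an integral polynomial. There are an action of $\Z^k$ by translations on a nilmanifold $\widehat X$, a point $\hat z\in\widehat X$, and a continuous map $\eta:\widehat X\to X'$ such that $T^{f(a)}z=\eta(a\hat z)$ for all $a\in\Z^k$.
\end{thm}

\begin{thm}[Qiu {\cite[Theorem B]{Qiu}}]\label{Qiu}
There are minimal systems $X^*$ and $X^*_\infty$, almost one-to-one factor maps $\varsigma^*:X^*\to X$ and $\varsigma:X_\infty^*\to X_\infty$, and a factor map $\pi^*:X^*\to X^*_\infty$ with $\pi\varsigma^*=\varsigma\pi^*$, such that the following holds. Let $V_0,\ldots,V_s\subseteq X^*$ be open with $\bigcap_j\pi^*(V_j)\ne\emptyset$. Let $f_1,\ldots,f_s$ be distinct non-zero integral polynomials in one variable vanishing at $0$. Then
$$V_0\cap T^{-f_1(h)}V_1\cap\cdots\cap T^{-f_s(h)}V_s\ne\emptyset\quad\text{for some }h\in\N.$$
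\end{thm}

\begin{lem}\label{nil}
If $v\in\beta A$ is an idempotent and $p\in\P_0$, then $\phi_p(v)\pi(x)=\pi(x)$.
\end{lem}

\begin{proof}
It suffices to check that $\phi_p(v)z=z$ for a point $z$ of a nilsystem. Apply Theorem \ref{Leib} to $f(m,n)=m+p(n)$. Actions by translations on nilmanifolds are distal, so $v\hat z=\hat z$. Hence $\phi_p(v)z=\eta(v\hat z)=\eta(\hat z)=z$.
\end{proof}

Put
$$\Omega=\{x'\in X:\ ux'=x',\ \pi(x')=\pi(x)\},\qquad \hat\w=(\w_x,0)\in X^\P\times\Theta,\qquad \widehat Y=L^+\hat\w.$$
The set $\widehat Y$ is closed and $A$-invariant, and $u\hat\w=\hat\w$. A \emph{pattern} is a map $\xi:\P\to\Omega$ with $\xi(p)=\xi(q)$ whenever $p\sim q$. For $r\in\beta A$ define $r*\xi\in X^\P$ by
$$(r*\xi)(p)=\phi_p(r)\,\xi(p).$$
For the constant pattern $\xi\equiv x$ this is $r\w_x$.

\begin{lem}\label{sat}
For every pattern $\xi$ and every $r\in\beta A$ we have $(r*\xi,t(r))\in\widehat Y$.
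\end{lem}

\begin{proof}
First let $r$ be the zero element $\mathbf 0$ of $A$. Let $q_0=0,q_1,\ldots,q_s\in\P_0$ be distinct, let $U_j$ be an open neighbourhood of $\xi(q_j)$, and let $k\in\N$. We claim that
\begin{equation}\label{hit}
T^{m+q_j(n)}x\in U_j\quad(0\le j\le s)\qquad\text{for some }(m,n)\in\Z\times(2^k\N)^l.
\end{equation}

Apply $u$ to an arbitrary lift of $\xi(q_j)$ to $X^*$. This gives a lift $x_j^*$ with $ux_j^*=x_j^*$. The points $\pi^*(x_j^*)$ lie in $\varsigma^{-1}(\pi(x))$. They are pairwise proximal, because an almost one-to-one extension of minimal systems is proximal. They are also all fixed by $u$, so each pair of them is a minimal point. Hence they coincide.

So the sets $V_j=(\varsigma^*)^{-1}U_j$ satisfy the hypothesis of Theorem \ref{Qiu}. Choose $n_0\in(2^k\N)^l$ such that the numbers $q_j(n_0)$ are distinct, and put $f_j(h)=q_j(hn_0)$. We obtain $n=hn_0$ such that the open set $\bigcap_jT^{-q_j(n)}U_j$ is non-empty. By minimality it contains some $T^mx$. This proves \eqref{hit}.

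As the data vary, the solution sets of \eqref{hit} have the finite intersection property. An ultrafilter $r'$ containing all of them lies in $L^+$ and satisfies $r'\hat\w=(\mathbf 0*\xi,0)$. This settles the case $r=\mathbf 0$.

For $r=(m,n)\in A$, let $\xi'$ be the pattern $\xi'(p)=\xi(p^{-n})$. Then $(r*\xi,t(r))=r(\mathbf 0*\xi',0)\in\widehat Y$. The general case follows by continuity in $r$.
\end{proof}

\subsection{The proof of Theorem \ref{idem}}

\begin{proof}
Let $p_1,\ldots,p_d$ be the distinct elements of $\mathcal A$ of degree at least $2$. Enlarging $\mathcal A$, we may assume $d\ge1$. Put
$$\mathcal F=\{p\in\P:\ p\sim p_i\text{ for some }i\}.$$

\noindent{\bf Step 1.} \emph{Toeplitz patterns.}
\medskip

For $n\in\Z^l$, the relation $p_i^n\sim p_i$ holds if and only if the derivative of $p_i$ in the direction $n$ is constant. Indeed, if $p_i^n-p_i=c$, then $p_i(\,\cdot+hn)-p_i=hc$ for all integers $h$, hence for all real $h$, and we can differentiate in $h$. The converse is clear. Since $\deg p_i\ge2$, there is thus a non-zero integer matrix $\Lambda_i$ with
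$$p_i^n\sim p_i\iff\Lambda_in=0.$$
Use the same matrix for indices that give the same kernel. For $\tau\in\Theta$, let $|\tau|_i$ be the largest $2$-adic absolute value of an entry of $\Lambda_i\tau$. This is a continuous ultrametric seminorm, and it is locally constant where it is non-zero. (For $l=1$ one may simply take the $2$-adic absolute value.)

Suppose that $i\ne i'$ and $p_i^n\sim p_{i'}$. Then $\Lambda_i=\Lambda_{i'}$, the number $|n|_i$ is positive, and it does not depend on the choice of $n$. Fix $\delta>0$ smaller than these finitely many numbers.

Given functions $c_1,\ldots,c_d:[0,\delta]\to\Omega$, to be chosen in Step 2, define for each $\tau\in\Theta$ a pattern
$$\xi_\tau(p)=\begin{cases}c_i(|\tau+n|_i)&\text{if }p\sim p_i^n\text{ and }|\tau+n|_i\le\delta\text{ for some }i\text{ and }n,\\ x&\text{otherwise.}\end{cases}$$
This is well defined. If $(i,n)$ and $(i',n')$ both qualify, then $p_i^{n-n'}\sim p_{i'}$ and $|n-n'|_i\le\delta$. So $i=i'$ by the choice of $\delta$, and then $\Lambda_in=\Lambda_in'$. The definition gives two properties.
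\begin{enumerate}
\item[(a)] $\xi_{\tau+n}(p)=\xi_\tau(p^n)$ for all $n\in\Z^l$.
\item[(b)] For fixed $p$, the map $\tau\mapsto\xi_\tau(p)$ is constant near $\tau_0$, unless $p\sim p_i^n$ and $|\tau_0+n|_i=0$ for some $i$ and $n$. In particular, it is constant near $0$ if $p\notin\mathcal F$.
\end{enumerate}

\medskip
\noindent{\bf Step 2.} \emph{The choice of $c_1,\ldots,c_d$.}
\medskip

Fix a minimal left ideal $M$ of $\beta A$. Then $t(M)=\Theta$. The countably many sets $\{\tau:|\tau+n|_i=0\}$ are closed and nowhere dense. So there is $s\in M$ with
\begin{equation}\label{gen}
|t(s)+n|_i>0\qquad\text{for all }i\text{ and all }n\in\Z^l.
\end{equation}

As $X$ is metric and $\P$ is countable, there is a countable set $C$ with $x\in C\subseteq\Omega$ such that $\phi_p(s)C$ is dense in $\phi_p(s)\Omega$ for every $p\in\P$. By \eqref{phi}, the same then holds with $s$ replaced by any point of the orbit $As$.

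Let $\mathcal B$ be a countable base of $X$. Let $\mathcal W$ be the countable family of all finite intersections of the open sets
$$\{r\in M:\phi_p(r)c\in O\}\quad(p\in\P,\ c\in C,\ O\in\mathcal B),\qquad \{r\in M:t(r)\in2^k\Theta\}\quad(k\in\N).$$
Call a pair $(W,O)\in\mathcal W\times\mathcal B$ \emph{active} if there are $r\in W$ and $x_1,\ldots,x_d\in\Omega$ with
$$t(r)=0,\qquad \phi_{p_i}(r)x_i\in O\quad(1\le i\le d).$$
List the active pairs as $(W_j,O_j)$, $j=1,2,\ldots$.

We choose inductively $s_j\in W_j\cap As$ and $c_{1,j},\ldots,c_{d,j}\in C$ such that for all $i$
\begin{equation}\label{choice}
\phi_{p_i}(s_j)c_{i,j}\in O_j,\qquad \delta\ge|t(s_1)|_i>|t(s_2)|_i>\cdots>0.
\end{equation}
At stage $j$, take witnesses $r,x_1,\ldots,x_d$ for $(W_j,O_j)$. The orbit $As$ is dense in $M$. So we can take $s_j\in W_j\cap As$ so close to $r$ that $\phi_{p_i}(s_j)x_i\in O_j$ and $|t(s_j)|_i$ is as small as required, for all $i$. These numbers are positive by \eqref{gen}. The density property of $C$ then provides the points $c_{i,j}$.

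Put $c_i(|t(s_j)|_i)=c_{i,j}$, and let $c_i$ take the value $x$ elsewhere. All the patterns $\xi_\tau$ now take values in $C$, and
\begin{equation}\label{value}
\xi_{t(s_j)}(p_i)=c_{i,j}.
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{A minimal set and a first idempotent.}
\medskip

Define $\Psi:M\to X^\P\times\Theta$ by
$$\Psi(r)=(r*\xi_{t(r)},\,t(r)).$$
By Lemma \ref{sat}, $\Psi$ takes values in $\widehat Y$. It is $A$-equivariant by (a) and \eqref{phi}. It is continuous at $s$ by (b) and \eqref{gen}. Since $s$ is a minimal point, it follows that $\Psi(s)$ returns syndetically to each of its neighbourhoods. So $Z=\overline{\Psi(As)}$ is a minimal subset of $\widehat Y$.

The set $\{r\in L^+u:r\hat\w\in Z\}$ is non-empty, because $Z\subseteq L^+\hat\w$ and $u\hat\w=\hat\w$. It is a left ideal. Choose a minimal left ideal $L$ inside it and an idempotent $v_1\in L$. Since $v_1u=v_1$, the element $v=uv_1\in L$ is an idempotent with $uv=vu=v$. Every idempotent has $t(v)=0$. Writing $y=v\w_x$, we therefore have
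$$(y,0)\in Z,\qquad y(p)=\phi_p(v)x,\qquad u\,y(p)=y(p)\quad(p\in\P).$$

If $p\in\P_0$ has degree at most $1$, then $\phi_p$ is a homomorphism. So $\phi_p(v)=u\phi_p(v)u$ is an idempotent of the group $u(\beta\Z)u$, and it equals $u$. Thus
\begin{equation}\label{lin}
y(p)=x\qquad(p\in\P_0,\ \deg p\le1).
\end{equation}

\medskip
\noindent{\bf Step 4.} \emph{Correcting the non-linear coordinates.}
\medskip

Define $\tilde y\in X^\P$ by $\tilde y=\w_x$ on $\mathcal F$ and $\tilde y=y$ off $\mathcal F$. We show that $(\tilde y,0)\in Z$.

Take a net $(r_\alpha)$ in $As$ with $\Psi(r_\alpha)\to(y,0)$ and $r_\alpha\to r'\in M$. Then $t(r')=0$. By (b), we have $y(p)=\phi_p(r')\xi_0(p)$ for $p\notin\mathcal F$. All patterns take values in $\pi^{-1}(\pi(x))$, so
$$\phi_{p_i}(r')\pi(x)=\pi(y(p_i))=\phi_{p_i}(v)\pi(x)=\pi(x)$$
by Lemma \ref{nil}. Put $r=ur'\in M$. Applying $u$ to these identities gives
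\begin{equation}\label{r}
t(r)=0,\qquad y(p)=\phi_p(r)\xi_0(p)\quad(p\notin\mathcal F),\qquad \phi_{p_i}(r)\pi(x)=\pi(x).
\end{equation}

The element $g_i=\phi_{p_i}(r)u$ belongs to the group $u(\beta\Z)u$ and fixes $\pi(x)$. So $x_i=g_i^{-1}x$ lies in $\Omega$, and $\phi_{p_i}(r)x_i=g_ix_i=x$. Consequently \emph{every pair $(W,O)\in\mathcal W\times\mathcal B$ with $r\in W$ and $x\in O$ is active}.

Let $E\subseteq\P_0\setminus\mathcal F$ be finite. Choose $O\in\mathcal B$ containing $x$, and $O^{(p)}\in\mathcal B$ containing $y(p)$ for $p\in E$. By (b), for all large $k$ we have $\xi_\tau(p)=\xi_0(p)$ whenever $\tau\in2^k\Theta$ and $p\in E$. For such $k$ put
$$W=\{r''\in M:\ t(r'')\in2^k\Theta,\ \phi_p(r'')\xi_0(p)\in O^{(p)}\text{ for all }p\in E\}\in\mathcal W.$$
By \eqref{r} we have $r\in W$, so $(W,O)=(W_j,O_j)$ for some $j$. Write $\Psi(s_j)=(z,\tau)\in Z$. From $s_j\in W$, \eqref{choice} and \eqref{value} we get
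$$\tau\in2^k\Theta,\qquad z(p)\in O^{(p)}\quad(p\in E),\qquad z(p_i)\in O\quad(1\le i\le d).$$
Both $z$ and $\tilde y$ satisfy \eqref{const}, so their coordinates in $\P_0$ determine the others continuously. Hence $Z$ meets every neighbourhood of $(\tilde y,0)$, and $(\tilde y,0)\in Z$.

\medskip
\noindent{\bf Step 5.} \emph{The final idempotent.}
\medskip

Fix $p\in\P$. The set $\{(m,n):p^n+m\in\mathcal F\}$ lies in finitely many cosets of subgroups of infinite index in $A$, namely the groups $\Z\times\ker\Lambda_i$. So it is not piecewise syndetic, and by ($\beta$4) it is not a member of $v$. Therefore
$$(v\tilde y)(p)=\lim_{(m,n)\to v}\tilde y(p^n+m)=\lim_{(m,n)\to v}y(p^n+m)=(vy)(p).$$
This shows that $v\tilde y=vy=v\w_x$.

By Step 4, $\tilde y$ is a minimal point. By ($\beta$3) there is an idempotent $w\in L$ with $w\tilde y=\tilde y$. By ($\beta$2) we have $wv=w$, so
$$w\w_x=wv\w_x=wv\tilde y=w\tilde y=\tilde y.$$
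Hence $\phi_p(w)x=\tilde y(p)$ for all $p$. For $p\in\mathcal A$ this point is $x$, by \eqref{lin} and the definition of $\tilde y$. Finally, $w\in L\subseteq L^+u$ gives $w\in L^+$ and $wu=w$.
\end{proof}

\section{Combinatorial consequences}\label{S6}

Let $G$ act on $\{0,1\}^G$ by $(gz)(g')=z(g'g)$, and let $U$ be the clopen set $\{z:z(e)=1\}$. Then $N_G(1_S,U)=S$ for every $S\subseteq G$.

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{ps}(2), $U$ contains a minimal point $x$ of $\overline{G1_S}$. Let $Y\subseteq(\{0,1\}^G)^\P$ be the system induced by $X=\overline{Gx}$. By \eqref{orbit}, $\w_x$ lies in $\overline{A\w_{1_S}}$, and so $Y\subseteq\overline{A\w_{1_S}}$.

The open set $V=\{y:y(p_i)\in U\text{ for all }i\}$ contains $\w_x$. By Theorem \ref{dense} it contains an $A$-minimal point of $Y$. By Lemma \ref{ps}(1),
$$N_A(\w_{1_S},V)=\{(g,n):p_i(n)g\in S\text{ for all }i\}$$
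is piecewise syndetic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $u\in\beta\Z$ be a minimal idempotent with $S\in u$. Then $x=u1_S$ is a minimal point of the shift, with $ux=x$ and $x(0)=1$. Apply Theorem \ref{idem} to its orbit closure and to $\mathcal A=\{p_1,\ldots,p_d\}$. Since $w=wu$, \eqref{phi} gives
$$\phi_{p_i}(w)1_S=\phi_{p_i}(w)u1_S=\phi_{p_i}(w)x=x.$$
At the coordinate $0$ this says that $\{(m,n):m+p_i(n)\in S\}\in w$. The intersection of these sets over $i$ belongs to $w$, so it is central.

Now let $u$ be a minimal idempotent of $\beta\N$ with $S\in u$. It lies in $\beta\N\setminus\N$, which is a left ideal of $\beta\Z$. Any idempotent $v\in\beta\Z$ with $v=vu$ therefore lies in $\beta\N$. By the criterion in ($\beta$2), $u$ is minimal in $\beta\Z$, and the argument above applies. From $w\in L^+$ and $w=wu$ we get $\N^{1+l}\in w$. By the same criterion, $w$ is a minimal idempotent of $\beta(\N^{1+l})$.
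\end{proof}

A subset of a group $A$ is \emph{quasi-central} if it is a member of an idempotent in $\overline{K(\beta A)}$ \cite{HMS}. Central sets are quasi-central, and quasi-central sets are piecewise syndetic.

\begin{cor}\label{quasi}
Theorem \ref{A} remains true with ``quasi-central'' in place of ``piecewise syndetic'' in both the hypothesis and the conclusion.
\end{cor}

\begin{proof}
Let $s\in\overline{K(\beta G)}$ be an idempotent with $S\in s$. Let $\phi_p:\beta A\to\beta G$ extend $(g,n)\mapsto p(n)g$, and put
$$\Sigma=\{r\in\overline{K(\beta A)}:\ \phi_p(r)=s\text{ for all }p\in\P_0\}.$$
This closed set is non-empty by Theorem \ref{A}, ($\beta$4) and compactness.

For $p\in\P_0$ and $a=(g,n)\in A$, the map $q=g^{-1}p(n)^{-1}p^ng$ lies in $\P_0$. It satisfies $\phi_p(aa')=\phi_p(a)\phi_q(a')$ for all $a'\in A$. So for $r,r'\in\Sigma$,
$$\phi_p(rr')=\lim_{a\to r}\phi_p(a)s=ss=s.$$
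Thus $\Sigma$ is a semigroup and contains an idempotent. The set in Theorem \ref{A} is a member of that idempotent.
\end{proof}

\begin{exam}\label{meta}
An example of Furstenberg \cite[Chapter 2]{F} shows that Theorem \ref{A} fails for metabelian groups. On $\{-1,1\}^\Z$, let $T$ be the shift, and let $R$ change the sign of every coordinate except the $0$-th. The group $G=\langle T,R\rangle$ is metabelian. Fix a point $z$ and put $S=\{g\in G:(gz)(0)=1\}$. This set is syndetic, since $T^{-1}RT$ changes the sign of the $0$-th coordinate.

The homomorphisms $p_1(n)=T^n$ and $p_2(n)=RT^nR$ are polynomial maps $\Z\to G$. For $n\ne0$, the points $p_1(n)gz$ and $p_2(n)gz$ have opposite $0$-th coordinates. So $\{(g,n):p_1(n)g,\,p_2(n)g\in S\}$ lies in $G\times\{0\}$ and is not piecewise syndetic.
\end{exam}

\section{Some open questions}\label{S7}

We were not able to prove or disprove the common generalization of Theorems \ref{A} and \ref{B}.

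\begin{ques}
In Theorem \ref{A}, if $S$ is central in $G$, must the resulting set be central in $G\times\Gamma$?
\end{ques}

By Corollary \ref{quasi} it is quasi-central. We do not know the answer even for $G=\Z^2$ and $\Gamma=\Z$. Lemma \ref{sat} does not carry over as stated, because two coordinates of $Y$ can be tied together by a factor of $X$ on which a subgroup of $G$ acts trivially.

In Theorem \ref{C}, ``piecewise syndetic'' cannot be replaced by ``syndetic'' \cite[Theorem A]{HSY22}. A different strengthening may still be true.

\begin{ques}
Can ``piecewise syndetic'' be replaced by ``central'' in Theorem \ref{C}?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Al} A. \'Alvarez, \textit{A saturation theorem for distinct-degree polynomials and an application to joint transitivity}, arXiv:2608.26570.

\bibitem{BFHK} V. Bergelson, H. Furstenberg, N. Hindman and Y. Katznelson, \textit{An algebraic proof of van der Waerden's theorem}, Enseign. Math. {\bf 35} (1989), 209--215.

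\bibitem{BH} V. Bergelson and N. Hindman, \textit{Partition regular structures contained in large sets are abundant}, J. Combin. Theory Ser. A {\bf 93} (2001), 18--36.

\bibitem{BL96} V. Bergelson and A. Leibman, \textit{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. {\bf 9} (1996), 725--753.

\bibitem{BL03} V. Bergelson and A. Leibman, \textit{Topological multiple recurrence for polynomial configurations in nilpotent groups}, Adv. Math. {\bf 175} (2003), 271--296.

\bibitem{DDMSY} P. Dong, S. Donoso, A. Maass, S. Shao and X. Ye, \textit{Infinite-step nilsystems, independence and complexity}, Ergodic Theory Dynam. Systems {\bf 33} (2013), 118--143.

\bibitem{F} H. Furstenberg, \textit{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{FG} H. Furstenberg and E. Glasner, \textit{Subset dynamics and van der Waerden's theorem}, Contemp. Math. {\bf 215} (1998), 197--203.

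\bibitem{G94} E. Glasner, \textit{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. {\bf 64} (1994), 241--262.

\bibitem{GHSWY} E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, \textit{Topological characteristic factors and nilsystems}, arXiv:2006.12385.

\bibitem{HMS} N. Hindman, A. Maleki and D. Strauss, \textit{Central sets and their combinatorial characterization}, J. Combin. Theory Ser. A {\bf 74} (1996), 188--208.

\bibitem{HS} N. Hindman and D. Strauss, \textit{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HSY19} W. Huang, S. Shao and X. Ye, \textit{Topological correspondence of multiple ergodic averages of nilpotent group actions}, J. Anal. Math. {\bf 138} (2019), 687--715.

\bibitem{HSY22} W. Huang, S. Shao and X. Ye, \textit{Multiply minimal points for the product of iterates}, Israel J. Math. {\bf 251} (2022), 541--565.

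\bibitem{HSY} W. Huang, S. Shao and X. Ye, \textit{Topological dynamical systems induced by polynomials and combinatorial consequences}, arXiv:2301.07873.

\bibitem{JR} J. H. Johnson and F. K. Richter, \textit{Revisiting the nilpotent polynomial Hales--Jewett theorem}, arXiv:1607.05320.

\bibitem{L94} A. Leibman, \textit{Multiple recurrence theorem for nilpotent group actions}, Geom. Funct. Anal. {\bf 4} (1994), 648--659.

\bibitem{L02} A. Leibman, \textit{Polynomial mappings of groups}, Israel J. Math. {\bf 129} (2002), 29--60.

\bibitem{L05} A. Leibman, \textit{Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems {\bf 25} (2005), 215--225.

\bibitem{LO} Z. Lin and K. Ouyang, \textit{Minimal PI-systems with all points are multiply minimal}, arXiv:2511.15335.

\bibitem{Qiu} J. Qiu, \textit{Polynomial orbits in totally minimal systems}, Adv. Math. (2023); arXiv:2202.08782.

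\bibitem{Wil} S. Williams, \textit{Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrsch. Verw. Gebiete {\bf 67} (1984), 95--107.

\bibitem{Wu1} Q. Wu, \textit{Some dynamical properties related to polynomials}, Proc. Amer. Math. Soc. {\bf 152} (2024), 1633--1646.

\bibitem{Wu2} Q. Wu, \textit{Some negative answers to the Bergelson--Hindman's question}, arXiv:2409.03447.

\end{thebibliography}

\end{document}
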